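\documentclass[english,aps,prl,floatfix,notitlepage,reprint]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb,braket}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hc}{H_{\mathrm{c}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Attainability and cost of optimal precision in quantum metrology with restricted controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a limited set of control Hamiltonians can recover the quantum Fisher information available with unrestricted control, and how strong the controls must be. Our bounds hold for every waveform and every initial state, whereas variational and Pontryagin equations give only necessary conditions for optimality. We prove necessary and sufficient conditions for Heisenberg scaling in time and for approaching the unrestricted optimum. When the latter is approached but not reached, the least loss of precision at mean control amplitude $\Omega$ scales as $\Omega^{-2k/(k-1)}$, where $k$ is a commutator depth. For many-body magnetometry with local controls we obtain upper and lower bounds of the same order, uniformly in system size and probe time. For a spin chain with three-body interactions and nearest-neighbor controls, we find the global optimum including its leading coefficient. A static field attains it.
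\end{abstract}
\maketitle

\textit{Introduction}. The precision with which a quantum probe can estimate a parameter is set by the quantum Fisher information (QFI)~\cite{BC}. If the Hamiltonian does not commute with its parametric derivative, the QFI may stop growing with time~\cite{PangBrun}. Quantum control removes this obstacle, and the optimum over arbitrary control Hamiltonians is known in closed form~\cite{Boixo,YuanFung,PJ}. In the laboratory, however, only a few control operators are available, and their strength is finite.

Yang, Pang, Chen, Jordan, and del Campo~\cite{Yang} formulated the restricted problem as a variational principle and derived its stationarity conditions. For a qubit and a spin chain, they used a first-order Floquet expansion to approach the unrestricted optimum. They left open the ultimate scaling of the QFI under restricted local controls. Pontryagin's principle gives related conditions~\cite{LinMaSels}, recently extended by Sun, Wang, and Chen to several bounded control channels and to noise~\cite{Sun}. These conditions do not certify a global optimum, nor do they tell which control sets suffice. Necessary and sufficient criteria for Heisenberg scaling are known for noisy probes when arbitrary fast operations are allowed~\cite{HNLS,Zeng}, and restricted operations have been analyzed for noisy qubits~\cite{Zhou}. In many-body systems, Heisenberg scaling is known to survive local interactions~\cite{YinLucas} and to be reachable with two-body controls~\cite{Puig}.

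In this Letter we bound the global optimum of the problem of Ref.~\cite{Yang} from both sides. Specifically, we characterize the control sets that give Heisenberg scaling in time (Theorem~\ref{t1}) and those that approach the unrestricted optimum (Theorem~\ref{t2}). We then find the optimal rate of approach (Theorem~\ref{t3}). Finally, we answer the scaling question of Ref.~\cite{Yang} for magnetometry with strong local controls (Theorem~\ref{t4}) and solve its spin-chain example to leading order (Theorem~\ref{t5}). Complete proofs are in the Supplemental Materials.

\textit{Precision loss and a dual bound}. Consider a closed finite-dimensional probe with $H=H_\lambda(t)$ and $V=\partial_\lambda H_\lambda(t)$ at the working point. The control is $\Hc=\sum_i c_i(t)\X_i$, with fixed Hermitian $\X_i$ and integrable $c_i$. For the total propagator $U$, the generator is $G=\int_0^{t_f}U^\dagger VU\,dt$ and the QFI is $I=4\,\mathrm{Var}\,G$. Its maximum over initial states is $\|G\|^2$, where $\|\cdot\|$ is the difference of the extreme eigenvalues. We denote the operator norm by $\|\cdot\|_\infty$.

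We regard Hermitian matrices as vectors with $(A,B)=\mathrm{Tr}\,AB$ and norm $|A|$. The map $\hat A=-\ii[A,\,\cdot\,]$ is then antisymmetric and generates rotations. As in Ref.~\cite{Yang}, the optimal QFI $I_0$ obeys
\begin{equation}
\sqrt{I_0}=\sup\int_0^{t_f}(V,\rho)\,dt,\qquad \dot\rho=(\hat H+\hat H_{\mathrm c})\rho .
\label{primal}
\end{equation}
The supremum is over the controls and over $\rho(0)=\ket{\varphi_a}\!\bra{\varphi_a}-\ket{\varphi_b}\!\bra{\varphi_b}$ with orthonormal $\ket{\varphi_{a,b}}$. Unrestricted control gives the Pang-Jordan value $\sqrt{I_{\rm PJ}}=\int_0^{t_f}\|V\|dt$~\cite{PJ}. We define the loss
\begin{equation}
\eps=1-\sqrt{I_0/I_{\rm PJ}} .
\end{equation}
Let $|c|$ be the Euclidean norm of the control vector, and let an overline denote the time average. We write $\eps_\infty(\Omega)$ for the loss under the peak constraint $|c(t)|\le\Omega$, and $\eps_1(\Omega)$ under the mean constraint $\overline{|c|}\le\Omega$. The second limits the total pulse area, a usual cost in counterdiabatic driving~\cite{Zheng}. Clearly $\eps_1\le\eps_\infty$.

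To bound all waveforms at once, we use a classical device of optimal control~\cite{Krotov}. Adding the time derivative of any smooth function $\phi(\rho)$ to the integrand of Eq.~\eqref{primal} gives, for $|c|\le\Omega$,
\begin{align}
\sqrt{I_0}\le{}&\max\phi-\min\phi+\int_0^{t_f}\!dt\,\max_\rho\Big\{(V,\rho)+(\nabla\phi,\hat H\rho)\nonumber\\
&+\Omega\Big[\sum_i(\nabla\phi,\hat\X_i\rho)^2\Big]^{1/2}\Big\}.
\label{dual}
\end{align}

Take the qubit of Ref.~\cite{Yang}, with $H=(\lambda\sigma_z+\Delta\sigma_x)/2$, $\Delta>0$, and controls $\sigma_y,\sigma_z$. For $\rho=\boldsymbol r\cdot\boldsymbol\sigma$ we have $(V,\rho)=r_z$ and $\dot r_y=(\lambda+2c_z)r_x-\Delta r_z$. Set $B=|\lambda|+2\Omega$ and $\phi=\Delta r_y/(B^2+\Delta^2)$. Then
\begin{equation}
0\le\sqrt{I_0}-\frac{Bt_f}{\sqrt{B^2+\Delta^2}}\le\frac{2\Delta}{B^2+\Delta^2},
\end{equation}
where the left inequality comes from a static $\sigma_z$ field. The long-time optimum is thus known at every amplitude. In the first example of Ref.~\cite{Sun}, $\lambda=0$ and all three Pauli controls are available, with $2\Omega=E<\Delta$. Here $\phi=r_y/\Delta$ gives $\sqrt{I_0}\le(Et_f+2)/\Delta$. The growth $I\approx(Et_f/\Delta)^2$, estimated there from numerically optimized controls, therefore cannot be exceeded.

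\textit{Criteria for a general set of controls}. We first ask whether the QFI can grow quadratically in time.

\begin{thm}\label{t1}
Let $H$ and $V$ be time independent, and let $\Omega>0$ under either constraint. If
\begin{equation}
V=a_0\openone+\ii[H,Y],\qquad [Y,\X_i]=0\ \text{ for all } i,
\label{cob}
\end{equation}
for some real $a_0$ and Hermitian $Y$, then $I_0\le4\|Y\|^2$ for all $t_f$ and $\Omega$. Otherwise there is $\gamma(\Omega)>0$ such that $I_0\ge\gamma^2t_f^2$ for all $t_f$.
\end{thm}

Equation~\eqref{cob} is a linear system. It says that a change of $\lambda$ is, to first order, a change of basis invisible to the controls. This is the gauge freedom known from quantum system identification~\cite{BY}. The theorem shows that it is the only obstruction, however weak the controls are, and that no intermediate growth occurs.

We next ask when the loss can be made to vanish. From here on we assume that the largest and smallest eigenvalues of $V$ are nondegenerate, with eigenvectors $\ket\pm$. Define
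\begin{equation}
\rho_*=\ket+\!\bra+-\ket-\!\bra-,\qquad v=\hat H\rho_*-\dot\rho_* .
\end{equation}
Thus $v$ is the velocity at which the free evolution leaves the optimal trajectory. Let $K$ be the closure of the group generated by the rotations $e^{u\hat\X_i}$, and let $\mathcal T$ be the tangent space of the orbit $K\rho_*$ at $\rho_*$. Let $S=\{s\in K:s\rho_*=\rho_*\}$, and let $P=\int_Ss\,ds$ be the Haar average over $S$.

\begin{thm}\label{t2}
Let $H(t)$ be continuous and $V(t)$ continuously differentiable. If
\begin{equation}
Pv\in\mathcal T\quad\text{for all } t\in[0,t_f],
\label{crit}
\end{equation}
then $\eps_1$ and $\eps_\infty$ tend to zero as $\Omega\to\infty$. Otherwise both stay above a positive constant.
\end{thm}

The controls can undo a velocity along their orbit, and they can average a velocity over $S$ by dynamical decoupling~\cite{VKL}. Theorem~\ref{t2} states that these two mechanisms are exhaustive. It is related to the reduction of fast control systems to orbit spaces~\cite{KBG,Malvetti}, and requires no symmetric-space structure.

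Controllability does not suffice for either criterion. The qubit above remains controllable with $\sigma_y$ as its only control. Yet $S$ is then trivial, $\mathcal T$ is spanned by $\sigma_x$, and $v\propto\sigma_y$, so Eq.~\eqref{crit} fails. At $\lambda=0$, Eq.~\eqref{cob} even holds with $Y=-\sigma_y/(2\Delta)$, and $I_0\le4/\Delta^2$ at all times.

\textit{The cost of restricted controls}. Let $\mathfrak k_j$ be the real span of the nested commutators of at most $j$ of the $\hat\X_i$, and let $\W_j=\mathfrak k_j\rho_*$. We define the depth
\begin{equation}
k=\min\{j\ge1:\ v\in\W_j\},
\end{equation}
with $k=\infty$ if there is no such $j$. We call $Z\in\mathfrak k_1$ a bias field if $Z\rho_*=0$, and denote by $\mathcal D$ the span of the ranges of all bias fields. These objects are found by linear algebra. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds for large $\Omega$, up to constants that depend on the system and on $t_f$.

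\begin{thm}\label{t3}
Let $H$ and $V$ be time independent, fix $t_f$, and assume Eq.~\eqref{crit}. If $k=\infty$, assume also that the group generated by the controls is closed, as it is for Pauli strings.

(a) If $k=1$, both losses vanish for large $\Omega$.

(b) If $k\ge2$, then
\begin{equation}
\eps_1\asymp\Omega^{-2k/(k-1)},
\label{rate}
\end{equation}
which is read as $\Omega^{-2}$ for $k=\infty$.

(c) If $k\ge2$ and $v\in\W_2+\mathcal D$, then $\eps_\infty\asymp\Omega^{-2}$.

(d) If $v\notin\W_2+\mathcal D$, then $\Omega^{-1}\lesssim\eps_\infty\lesssim\Omega^{-2/3}$, and both exponents occur.
\end{thm}

The closest mathematical result we know is that of Jean and Prandi~\cite{JP}, who related the cost of staying near a point to the bracket depth of the drift. They assume that the controls alone generate all directions, with constant rank at each depth, and they measure errors by a sub-Riemannian distance. The QFI instead depends on a mean-square Euclidean error, and Theorem~\ref{t3} makes neither assumption.

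Both examples of Ref.~\cite{Yang} have $k=2$. Their supremum $I_{\rm PJ}$ is therefore not attained by any control of finite area, so no such solution of the stationarity conditions is a global maximum. Moreover, a Floquet drive of fixed shape has comparable peak and mean amplitudes. By part (c), its loss is at least of order $\Omega^{-2}$. By part (b), short commutator pulses of the same total area reduce the loss to order $\Omega^{-4}$, and this is optimal. A $q$-body interaction $\sum_j\sigma_j^x\cdots\sigma_{j+q-1}^x$ with nearest-neighbor controls has $k=q-1$, so every finite depth occurs.

Parts (c) and (d) reveal a gap at bounded peak amplitude. If first-order Floquet terms and bias fields cannot together remove $v$, no protocol has a loss below order $1/\Omega$.

\textit{Restricted control in many-spin systems}. The constants in Theorem~\ref{t3} may grow with the size of the probe. Locality removes this dependence. Consider $n$ qubits with $H_\lambda=\frac\lambda2\sum_j\sigma_j^z+H_0$, for which $I_{\rm PJ}=n^2t_f^2$. We call $\sum_RQ_R$ a $q$-body operator of strength $\Lambda$ if each $Q_R$ acts on a nonempty set $R$ of at most $q$ sites and $\sum_{R\ni j}\|Q_R\|_\infty\le\Lambda$ for all $j$. No lattice geometry is assumed. Let $\ket0$ have all spins up, and let $\ket A$ have exactly the spins in $A$ flipped.

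\begin{thm}\label{t4}
Let $H_0$ be time independent and $q$-body of strength $\Lambda$. Allow all time-dependent $p$-body controls of strength $\Omega$, with $1\le p<q$. Put $\kappa^2=n^{-1}\sum_{|A|>p}|\braket{A|H_0|0}|^2$. For all $n$, $t_f$, and $\Omega>0$,
\begin{equation}
\frac{c_q\,\kappa^4}{\Lambda^2(\Omega+\Lambda+|\lambda|+1/t_f)^2}\le\eps\le\frac{2\Lambda^2}{\Omega^2},
\label{many}
\end{equation}
where $c_q>0$ depends only on $q$.
\end{thm}

Hence $I_0=n^2t_f^2[1-\Theta(\Omega^{-2})]$, uniformly in $n$ and at arbitrarily long times, whenever $\kappa$ stays bounded away from zero. The upper bound on $\eps$ needs only a GHZ state and a static global field. Protection by a dominant field is a known effect~\cite{Facchi,YinLucas}. The lower bound shows that no time-dependent $p$-body control improves its order.

For the periodic chain of Ref.~\cite{Yang},
\begin{equation}
H_\lambda=\sum_{j=1}^n\Big(\frac J2\sigma_j^x\sigma_{j+1}^x+\frac\Delta2\sigma_j^x\sigma_{j+1}^x\sigma_{j+2}^x+\frac\lambda2\sigma_j^z\Big),
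\label{chain}
\end{equation}
we also obtain the coefficient. We allow the same control operators, $\Hc=\sum_{j,a}c_j^a\sigma_j^a+\sum_{j,a,b}c_j^{ab}\sigma_j^a\sigma_{j+1}^b$, with arbitrary dependence on site and time. For each $j$ and $t$ we require
\begin{equation}
\sum_a(c_j^a)^2+\sum_{a,b}(c_j^{ab})^2\le\Omega^2 .
\label{budget}
\end{equation}

\begin{thm}\label{t5}
Fix $\lambda$, $J$, $\Delta>0$, and $t_0>0$. Under Eq.~\eqref{budget}, as $\Omega\to\infty$,
\begin{equation}
I_0=n^2t_f^2\Big[1-\frac{\Delta^2}{12\,\Omega^2}+O(\Omega^{-5/2})\Big],
\label{exact}
\end{equation}
uniformly in $n\ge7$ and $t_f\ge t_0$. To this accuracy the optimum is attained by the static control
\begin{equation}
\Hc=\sum_j\Big(\sqrt{\Omega^2-J^2/4}\;\sigma_j^z-\frac J2\sigma_j^x\sigma_{j+1}^x\Big).
\label{static}
\end{equation}
\end{thm}

The corresponding probe is the equal superposition of the highest and lowest eigenstates of $H+\Hc$. The optimal control does not cancel the three-body term. It makes the triple spin flips off-resonant. The drive of Ref.~\cite{Yang}, built from $\sigma_j^x\sigma_{j+1}^y$ and $\sigma_j^z\sigma_{j+1}^x$, is designed to cancel that term. The same proof shows that its leading loss is at least $18/7$ times the optimum, for any choice of harmonics.

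In summary, we have given necessary and sufficient conditions for restricted controls to achieve Heisenberg scaling and to approach the unrestricted QFI. We have also found the optimal rate in the mean amplitude and sharp many-body bounds. The results concern local estimation with noiseless dynamics and ideal preparation and readout. The exact peak-amplitude exponent within the window of Theorem~\ref{t3}(d) remains open, as does the extension of Theorems~\ref{t2} and~\ref{t3} to degenerate extreme eigenvalues.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplemental Materials}
\end{center}

\section{Loss and distance from the optimal trajectory}

Throughout, $x=\rho-\rho_*$, and $C$ denotes a constant that is independent of $\Omega$ and of the control and may change from line to line.

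Each trajectory in Eq.~\eqref{primal} corresponds to a sensing protocol. Indeed, for $\ket{\psi_\pm}=(\ket{\varphi_a}\pm\ket{\varphi_b})/\sqrt2$, the probe $\ket{\psi_+}$ has $I\ge4|\braket{\psi_-|G|\psi_+}|^2\ge(G,\rho(0))^2$.

\begin{lem}\label{ldist}
Let $\delta_V>0$ be the smaller of the spectral gaps of $V$ at its two extreme eigenvalues. Then
\begin{equation}
\tfrac14\delta_V|x|^2\le\|V\|-(V,\rho)\le\tfrac12\|V\|\,|x|^2 .
\end{equation}
\end{lem}
\begin{proof}
Let $u=2-|\braket{+|\varphi_a}|^2-|\braket{-|\varphi_b}|^2$. The middle expression lies between $\delta_Vu$ and $\|V\|u$. Also $|x|^2=2u+2|\braket{-|\varphi_a}|^2+2|\braket{+|\varphi_b}|^2$, which lies between $2u$ and $4u$.
\end{proof}

Hence the loss is comparable to the infimum of $r^2\equiv\overline{|x|^2}$ over admissible trajectories.

\section{Heisenberg scaling in the probe time}

We prove Theorem~\ref{t1}. If Eq.~\eqref{cob} holds, then $\frac d{dt}U^\dagger YU=U^\dagger VU-a_0$ for every control. Thus $G=a_0t_f+U^\dagger YU-Y$ and $\|G\|\le2\|Y\|$.

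For the converse it suffices to treat the peak constraint and traceless $V$. A protocol $(U_1,G_1)$ followed by $(U_2,G_2)$ gives
\begin{equation}
U=U_2U_1,\qquad G=G_1+U_1^\dagger G_2U_1 .
\label{concat}
\end{equation}
Therefore $f(t_f)=\sqrt{I_0}$ is subadditive, and $f(t)\le t\|V\|$. By Fekete's lemma, $\gamma=\inf_tf(t)/t=\lim_{t\to\infty}f(t)/t$. We assume $\gamma=0$ and derive Eq.~\eqref{cob}.

We first show that $G$ is bounded over all protocols. A compact subsemigroup of a topological group is a group, so the closure of the set of propagators is a compact group. By compactness there is $t_1$ such that, for each element $W$ of this group, some protocol $U'$ of duration at most $t_1$ gives $\|U'W-\openone\|_\infty\le1/8$.

Take any protocol with duration $t$ and generator $G$. Repeat it $m$ times, and after each repetition apply such a correction to the accumulated propagator. Each repetition contributes $W^\dagger GW$ to the total generator, with $\|W-\openone\|_\infty\le1/8$. Since $G$ is traceless,
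\begin{equation}
\|W^\dagger GW-G\|\le4\|W-\openone\|_\infty\|G\|_\infty\le\|G\|/2 .
\end{equation}
The total generator thus has width at least $m(\|G\|/2-t_1\|V\|)$, and the duration lies between $mt$ and $m(t+t_1)$. Letting $m\to\infty$ with $\gamma=0$ gives $\|G\|\le2t_1\|V\|$.

The last step is the standard fixed-point argument for bounded cocycles. By Eq.~\eqref{concat}, the isometries $A\mapsto G+U^\dagger AU$ form a semigroup. It is bounded, so its closure is a compact group. The Haar average of an orbit is a common fixed point, which we call $-Y$. Hence $G=U^\dagger YU-Y$ for all protocols. Differentiating at $t=0$ for constant controls gives $V=\ii[H+\Hc,Y]$ for all $|c|\le\Omega$. This implies Eq.~\eqref{cob}.\hfill$\square$

\section{Attainability of the unrestricted optimum}

We prove Theorem~\ref{t2}. Suppose first that Eq.~\eqref{crit} holds. We use extremal aiming~\cite{KS}. Start at $\rho_*(0)$ and apply an ideal pulse $g\in K$ at each multiple of a small time $\tau$. Choose $g$ to maximize $(g\rho,\rho_*)$, so that the pulse does not increase $|x|$.

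Stationarity gives $(g\rho,Z\rho_*)=0$ for all $Z$ in the Lie algebra of $K$. As $(\rho_*,Z\rho_*)=0$, we have $x\perp\mathcal T$ after the pulse. Replacing $g$ by $sg$ with $s\in S$ replaces $x$ by $sx$. The average of $(sx,v)$ over $S$ is $(x,Pv)=0$. We may therefore choose the pulse so that also $(x,v)\le0$.

Between pulses $\dot x=\hat Hx+v$, and hence
\begin{equation}
\frac d{dt}|x|^2=2(x,v)\le C[\tau+\omega(\tau)],
\end{equation}
where $\omega$ is the modulus of continuity of $v$. Thus $x\to0$ uniformly as $\tau\to0$. For fixed $\tau$ there are finitely many pulses. Each is a limit of finite products of the $e^{u\hat\X_i}$, and such a product can be executed in a time that vanishes as $\Omega\to\infty$. Lemma~\ref{ldist} gives $\eps_\infty\to0$, and so $\eps_1\to0$.

Suppose now that Eq.~\eqref{crit} fails at a time $t'$. Let $\xi\ne0$ be the component of $Pv$ orthogonal to $\mathcal T$ at that time. Since $S$ preserves $\mathcal T$, it fixes $\xi$, and $(\xi,v)=(\xi,Pv)=|\xi|^2$. The orbit $K\rho_*(t')$ is a compact submanifold. Every matrix $A$ in a small tubular neighborhood is uniquely the sum of a point $g\rho_*(t')$ of the orbit and a small normal vector $y$. Define
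\begin{equation}
\phi(A)=\chi(|y|^2)\,(g\xi,y),
\end{equation}
where $\chi$ is a smooth cutoff equal to one near zero, and extend $\phi$ by zero. This is well defined because $S$ fixes $\xi$. It is smooth and $K$-invariant, and $\nabla\phi(\rho_*(t'))=\xi$. By invariance, every controlled trajectory obeys
\begin{equation}
\phi(\rho(t_2))-\phi(\rho(t_1))=\int_{t_1}^{t_2}(\nabla\phi(\rho),\hat H\rho)\,dt .
\label{inv}
\end{equation}
If the loss could be made arbitrarily small, Lemma~\ref{ldist} would give trajectories converging to $\rho_*$ almost everywhere. Equation~\eqref{inv} would then hold for $\rho_*$, first for almost all $t_1,t_2$ and then for all of them by continuity. Differentiating it gives $(\nabla\phi(\rho_*),v)=0$, which is false at $t'$.\hfill$\square$

\section{Controls of bounded mean amplitude}\label{smean}

In Theorem~\ref{t3}(a), a constant control cancels $v$ and keeps $\rho=\rho_*$. For the other parts we need two lemmas. A pulse of area $L$ is a control with $\int|c|\,dt=L$. Its rotation $g$ is the propagator it generates in the absence of $H$. A pulse can be compressed or stretched in time without changing $L$ or $g$.

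The first lemma is the ball-box theorem~\cite{NSW}, in exponential coordinates, for the invariant vector fields $\hat\X_i$ on the connected Lie group that they generate. Its last part follows from part (ii) by compactness.

\begin{lem}\label{lbox}
(i) A pulse of sufficiently small area $L$ has $g=\exp(\sum_jZ_j)$, where the sum is finite, $Z_j\in\mathfrak k_j$, and $\|Z_j\|_\infty\le CL^j$. (ii) For sufficiently small $Z\in\mathfrak k_j$, some pulse of area at most $C\|Z\|_\infty^{1/j}$ has $g=e^Z$. (iii) If the group is closed, each element is the rotation of a pulse of area at most $C$.
\end{lem}

The group is closed whenever every $\X_i$ has rational eigenvalues. To see this, split the Lie algebra generated by the $\ii\X_i$ into its semisimple part, which generates a compact group, and its center. The center is spanned by the central components of the $\ii\X_i$. On each irreducible subspace, such a component is $\ii$ times the mean eigenvalue of $\X_i$ there. These numbers are rational, so the center also generates a compact group.

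\begin{lem}\label{lstep}
If a pulse of area $L$ acts together with $H$ for a time $\tau$, the propagator $R$ of $\rho$ satisfies $R=g+O(\tau)$ and
\begin{equation}
R=g+\tau\hat H+O(\tau L+\tau^2).
\end{equation}
\end{lem}
\begin{proof}
Duhamel's formula reads $R(\tau)=g(\tau)+\int_0^\tau g(\tau)g(t)^{-1}\hat HR(t)\,dt$. The factors $g(\tau)g(t)^{-1}$ and $R(t)$ are orthogonal, and equal $1+O(L)$ and $1+O(L+\tau)$, respectively.
\end{proof}

\textit{Upper bounds on the loss in (b) and (d).} For finite $k$, choose $Z\in\mathfrak k_k$ with $Z\rho_*=v$ and use the cycle $e^{-\tau Z}e^{\tau\hat H}$. Its area is $O(\tau^{1/k})$.

For $k=\infty$, Carath\'eodory's theorem gives a finite convex combination $Pv=\sum_jp_js_j^{-1}v$ with $s_j\in S$. By Eq.~\eqref{crit}, $Pv=Z\rho_*$ for some $Z$ in the Lie algebra of $K$. Use the cycle
\begin{equation}
e^{-\tau Z}\prod_js_j^{-1}e^{p_j\tau\hat H}s_j ,
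\end{equation}
whose area is $O(1)$ by Lemma~\ref{lbox}(iii).

In both cases the first-order terms cancel, and the cycle maps $\rho_*$ to $\rho_*+O(\tau^2)$. Execute its pulses in a total time $\tau^3$, which adds an error $O(\tau^3)$ by Lemma~\ref{lstep}. All maps are orthogonal, so the errors of the $O(1/\tau)$ cycles at most add. Within a cycle, each factor moves $\rho_*$ by $O(\tau)$. Starting from $\rho_*$, we thus have $x=O(\tau)$ outside the pulses. The pulses occupy a fraction $O(\tau^2)$ of the time, and $x$ is always bounded. Hence $r^2=O(\tau^2)$.

The mean amplitude is $O(\tau^{1/k-1})$ and the peak amplitude is $O(\tau^{-3})$. Taking $\tau$ to be a large multiple of $\Omega^{-k/(k-1)}$ or of $\Omega^{-1/3}$ gives $\eps_1\lesssim\Omega^{-2k/(k-1)}$ and $\eps_\infty\lesssim\Omega^{-2/3}$, respectively.

\textit{Lower bound in (b).} Take any admissible trajectory and set $\tau=\eta\,\Omega^{-k/(k-1)}\le t_f/2$, where $\eta$ is a small constant. For $t$ uniform in $[0,t_f-\tau]$, the averages of $|x(t)|^2$ and $|x(t+\tau)|^2$ are at most $2r^2$. The average area of the control on $[t,t+\tau]$ is at most $2\Omega\tau$. By Markov's inequality, there is an interval with
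\begin{equation}
|x(t)|\le3r,\qquad|x(t+\tau)|\le3r,\qquad L\le8\Omega\tau .
\end{equation}
Its propagator obeys $|R\rho_*-\rho_*|\le6r$, so Lemma~\ref{lstep} gives $(g-1)\rho_*=-\tau v+O(r+\tau L+\tau^2)$. By Lemma~\ref{lbox}(i), $g=e^Z$ with $Z=O(L)$. Since $g-1=[1+O(L)]Z$,
\begin{equation}
Z\rho_*=-\tau v+O(r+\tau L+\tau^2).
\end{equation}
For finite $k$, the left side is within $O(L^k)$ of $\W_{k-1}$, whereas $v$ is at a positive distance from $\W_{k-1}$. Therefore
\begin{equation}
\tau\le C(r+L^k+\tau L+\tau^2).
\label{key}
\end{equation}
Here $L^k\le8^k\eta^{k-1}\tau$, and $L\le8\eta$ for $\Omega\ge1$. For $k=\infty$, the vector $Z\rho_*$ lies in the subspace $\bigcup_j\W_j$ and $v$ does not, so Eq.~\eqref{key} holds without the term $L^k$. In both cases a sufficiently small $\eta$ gives $r\ge\tau/(2C)$. This proves Eq.~\eqref{rate}.\hfill$\square$

\section{Controls of bounded peak amplitude}

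\textit{Lower bounds in (c) and (d).} The deviation obeys $\dot x=v+\hat Hx+\hat H_{\mathrm c}(\rho_*+x)$. Choose times $t_1\le t_f/3$ and $t_2\ge2t_f/3$ at which $|x|\le2r$.

If $v\notin\W_1$, take $\xi\perp\W_1$ with $(\xi,v)=1$, and let $\phi=(\xi,x)$. Then $\dot\phi=1+O(\Omega|x|)$. Integration from $t_1$ to $t_2$ gives $t_f/3\le C\Omega r$, so $r^2\gtrsim\Omega^{-2}$.

If $v\notin\W_2+\mathcal D$, take $\xi\perp\W_2+\mathcal D$ with $(\xi,v)=1$. Define a linear map $Q$ on $\W_1$ by
\begin{equation}
Q(Z\rho_*)=Z\xi,\qquad Z\in\mathfrak k_1 .
\end{equation}
It is well defined: if $Z\rho_*=0$, then $\xi$ is orthogonal to the range of $Z$, and so $Z\xi=0$. For $Z,Z'\in\mathfrak k_1$,
\begin{equation}
(Z'\rho_*,Z\xi)-(Z\rho_*,Z'\xi)=-([Z,Z']\rho_*,\xi)=0 .
\end{equation}
Thus $Q$ extends to a symmetric map on all Hermitian matrices. For $\phi=(\xi,x)+\frac12(x,Qx)$ and $Z\in\mathfrak k_1$, the constant and linear terms cancel in
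\begin{equation}
(\nabla\phi,Z\rho)=(\xi+Qx,\,Z\rho_*+Zx)=(Qx,Zx).
\end{equation}
Hence $\dot\phi=1+O(|x|+\Omega|x|^2)$. Integration gives $t_f/3\le C(r+\Omega r^2)$, so $r^2\gtrsim\Omega^{-1}$.

\textit{Upper bound in (c).} Write $v=Z\rho_*+w$ with $Z\in\mathfrak k_2$ and $w\in\mathcal D$. We first show that bias fields can average out $w$.

\begin{lem}\label{lpath}
There is a path of rotations $h(u)$, $u\ge0$, generated by bias fields of amplitude at most one, for which $F(u)=\int_0^uh(u')^{-1}w\,du'$ is bounded.
\end{lem}
\begin{proof}
Assume $w\ne0$. Let $S_1$ be the closure of the group generated by the bias fields. Its Haar average annihilates $\mathcal D$. For a unit vector $e$ in the span of $S_1w$, the function $(e,h^{-1}w)$ on $S_1$ has zero mean and does not vanish identically. By compactness its minimum is at most $-2\eta$, with $\eta>0$ independent of $e$. Again by compactness, from any $h$ one can reach a point where the function is at most $-\eta$ within a fixed time $u_0$.

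Take $e=F/|F|$, or any $e$ if $F=0$. Move to such a point and wait there for a time $(u_0|w|+1)/\eta$. The resulting increment obeys $(F,\delta F)\le-|F|$ and $|\delta F|\le C$. Thus $|F|$ decreases over this stage whenever $|F|>C^2/2$. Iterating keeps $F$ bounded.
\end{proof}

Use steps of duration $\tau=M/\Omega^2$, with a constant $M$. Put $h_j=h(j/\Omega)$ and $s_j=h_{j+1}h_j^{-1}$, and apply in step $j$ a pulse with rotation $s_je^{-\tau Z}$. Its area is at most $(1+C\sqrt M)/\Omega$. For large fixed $M$ this is at most $\Omega\tau$, so the peak constraint can be met. Since $s_j=1+O(1/\Omega)$, Lemma~\ref{lstep} gives
\begin{equation}
R_j=s_j[1+\tau(\hat H-Z)]+O(\Omega^{-3}).
\end{equation}
Define $y_0=0$ and $y_{j+1}=s_j(y_j+\tau w)$. For $j=O(\Omega^2)$,
\begin{equation}
h_j^{-1}y_j=\tau\sum_{i<j}h_i^{-1}w=\tau\big[\Omega F(j/\Omega)+O(j/\Omega)\big]=O(1/\Omega).
\end{equation}
As $s_j\rho_*=\rho_*$, it follows that $R_j(\rho_*+y_j)=\rho_*+y_{j+1}+O(\Omega^{-3})$. Summing the errors of $O(\Omega^2)$ steps gives $x=O(1/\Omega)$ at the end of each step. Within a step $x$ changes by $O(1/\Omega)$. Hence $\eps_\infty\lesssim\Omega^{-2}$.\hfill$\square$

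\section{Examples realizing the exponents}

For $V=\frac12\sum_j\sigma_j^z$ and a nonempty set $A$, the element $\braket{A|\hat Y\rho_*|0}$ is a fixed nonzero multiple of $\braket{A|Y|0}$. Thus $\hat Y\rho_*=v$ requires $\braket{A|Y|0}=\braket{A|H|0}$. The last two examples below complete the proof of Theorem~\ref{t3}(d).

\begin{enumerate}
\item Let $H=\sum_j\sigma_j^x\cdots\sigma_{j+q-1}^x$ on a ring with $n>q\ge3$, with all one-body and nearest-neighbor Pauli controls. A nonzero nested commutator of $j$ controls acts on at most $j+1$ sites, so $k\ge q-1$. Conversely, a Pauli string on $m+1\ge3$ consecutive sites is proportional to the commutator of a string on $m$ sites with a bond operator. By induction, $k=q-1$. Adding control operators to $H$ does not change $k$, so Eq.~\eqref{chain} has $k=2$.

\item Take three qubits with controls $\sigma_1^x$, $\sigma_1^z\sigma_2^x$, $\sigma_2^z\sigma_3^x$, and $H=\sigma_1^y\sigma_2^y\sigma_3^x\propto[[\X_1,\X_2],\X_3]$. The controls flip different single spins, so $\mathcal D=0$ and $k=3$. Hence $\eps_\infty\gtrsim1/\Omega$. Now use steps $\tau=M\Omega^{-3/2}$ with pulse rotation $e^{-\tau\hat H}$. The area is $L\le CM^{1/3}\Omega^{-1/2}\le\Omega\tau$ for large $M$. By Lemma~\ref{lstep}, the error per step is $O(\tau\Omega^{-1/2})$, and so $x=O(\Omega^{-1/2})$ throughout. Therefore $\eps_\infty\asymp\Omega^{-1}$.

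\item Take a qutrit with levels $\ket\pm,\ket e$, and let $V=\rho_*$, $H=\ket+\!\bra e+\mathrm{h.c.}$, and $\X=\ket+\!\bra-+\mathrm{h.c.}$ The pulse $e^{-\ii\pi\X}$ fixes $\rho_*$ and reverses $v$. Thus $Pv=0$, and Sec.~\ref{smean} gives $\eps_\infty\lesssim\Omega^{-2/3}$.

Let $a_\pm,a_e$ be the components of the evolving $\ket{\varphi_a}$. The control conserves $a_e$ and $a_+^2-a_-^2$. Near $\rho_*$, the smooth function
\begin{equation}
\phi=\mathrm{Im}\,\frac{a_e/a_+}{\sqrt{1-a_-^2/a_+^2}}
\end{equation}
therefore obeys $\phi=O(|x|)$ and $\dot\phi=-1+O(|x|)$, whatever the control. Fix $r_0$ such that $\dot\phi\le-1/2$ for $|x|\le r_0$, and consider an interval of length $\tau=\Omega^{-1/3}$. If $|x|\le r_0$ throughout it, then $\int|x|^2dt\gtrsim\int\phi^2dt\gtrsim\tau^3$. Otherwise $\dot x=O(\Omega)$ implies $\int|x|^2dt\gtrsim1/\Omega=\tau^3$. Summing over intervals gives $\eps_\infty\asymp\Omega^{-2/3}$.
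\end{enumerate}

\section{Bounds for many-spin systems}

We prove Theorem~\ref{t4}. Let $\sigma_j^-$ flip spin $j$ from up to down, let $\sigma_j^+$ be its adjoint, and put $\sigma_A^\pm=\prod_{j\in A}\sigma_j^\pm$. Let $N_R$ count the flipped spins in $R$, and let $N$ count all of them.

We conjugate the branch $\ket{\varphi_b}$ and its Hamiltonian by $\prod_j\sigma_j^x$, so that both branches are compared with $\ket0$. Writing $N_a$ and $N_b$ for the mean numbers of flips, we have $(V,\rho)=n-N_a-N_b$. Hence
\begin{equation}
\eps=\inf\overline m,\qquad m=(N_a+N_b)/n .
\end{equation}

\begin{lem}\label{lcrude}
If $Q$ has strength $\Lambda$, then $|\braket Q-\braket{0|Q|0}|\le2\Lambda\sqrt{n\braket N}$ in every state.
\end{lem}
\begin{proof}
The spins in $R$ are all up with probability at least $1-\braket{N_R}$. By the Fuchs--van de Graaf inequality, the reduced state is within $2\sqrt{\braket{N_R}}$ of the all-up state in trace norm. Apply the Cauchy-Schwarz inequality with $\sum_R\|Q_R\|_\infty\le n\Lambda$ and $\sum_R\|Q_R\|_\infty\braket{N_R}\le\Lambda\braket N$.
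\end{proof}

For the upper bound, take $\Hc=\pm\Omega\sum_j\sigma_j^z$ with the sign of $\lambda$, and start both branches in $\ket0$. Energy conservation and Lemma~\ref{lcrude} give $2\Omega N_{a,b}\le2\Lambda\sqrt{nN_{a,b}}$ at all times. Thus $m\le2\Lambda^2/\Omega^2$.

For the lower bound, put $h_A=\braket{A|H_0|0}$ and
\begin{equation}
\Gamma=\sum_{|A|>p}(h_A\sigma_A^--h_A^*\sigma_A^+),\qquad \mathcal M=[H+\Hc,\Gamma].
\end{equation}
Each term of $H_0$ contributes to at most $2^q$ sets $A$, so $\Gamma$ is $q$-body of strength $C_q\Lambda$. A commutator of $q$-body operators of strengths $\Lambda_1$ and $\Lambda_2$ has strength at most $4q\Lambda_1\Lambda_2$. Hence $\mathcal M$ has strength $C_q\Lambda(\Omega+\Lambda+|\lambda|)$. The control cannot flip more than $p$ spins, so $\braket{0|\mathcal M|0}=2n\kappa^2$ for every control.

Since $\frac d{dt}\braket{\ii\Gamma}=-\braket{\mathcal M}$, any window $f(t)$ that vanishes at $0$ and $t_f$ gives
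\begin{equation}
\overline{f\braket{\mathcal M}}=\overline{\dot f\braket{\ii\Gamma}} .
\label{window}
\end{equation}
Take $f=\sin(\pi t/t_f)$, and apply Lemma~\ref{lcrude} to both sides in branch $a$. By concavity of the square root,
\begin{equation}
\kappa^2\le C_q\Lambda\,(\Omega+\Lambda+|\lambda|+1/t_f)\sqrt{\overline m}.
\end{equation}
This proves Eq.~\eqref{many}.\hfill$\square$

\section{Optimal control of the spin chain}

We prove Theorem~\ref{t5} in the equivalent form $\eps=\Delta^2/(24\Omega^2)+O(\Omega^{-5/2})$. In this section, constants depend only on $\lambda$, $J$, $\Delta$, and $t_0$. We first sharpen Lemma~\ref{lcrude}.

\begin{lem}\label{lsharp}
Let $Q=\sum_jQ_j$, where $Q_j$ is Hermitian, acts on sites $j,\dots,j+3$, and has $\|Q_j\|_\infty\le\Lambda$. Put $\chi_A=\braket{A|Q|0}$ and $\mathcal Q=\sum_{A\ne\emptyset}|\chi_A|^2/|A|$. In every state,
\begin{equation}
|\braket Q-\braket{0|Q|0}|\le2\sqrt{\mathcal Q\braket N}+C\Lambda\braket N .
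\end{equation}
\end{lem}
\begin{proof}
Expand $Q_j$ in the basis $\sigma_A^-\sigma_{A'}^+$, with coefficients $O(\Lambda)$. If both sets are nonempty, the Cauchy-Schwarz inequality gives $|\braket{\sigma_A^-\sigma_{A'}^+}|\le\braket{N_{A\cup A'}}$. These terms contribute $O(\Lambda\braket N)$ in total. The other nonconstant terms sum to $2\,\mathrm{Re}\sum_{A\neq\emptyset}\chi_A^*\braket{\sigma_A^+}$, where each $A$ lies within four consecutive sites.

Let $\Pi_A$ project on the absence of flips at all sites outside $A$ within distance three of $A$. By the Cauchy-Schwarz inequality, $|\braket{(1-\Pi_A)\sigma_A^+}|$ is at most the mean number of flips within distance three of $A$. Inserting $\Pi_A$ therefore costs another $O(\Lambda\braket N)$.

Finally, $|\braket{\Pi_A\sigma_A^+}|^2\le p_A\equiv\braket{\Pi_A\sigma_A^-\sigma_A^+}$, the probability that $A$ is flipped and its surroundings are not. For distinct sets sharing a site, these events are mutually exclusive. Hence $\sum_A|A|p_A\le\braket N$, and $\sum_A|\chi_A|\sqrt{p_A}\le\sqrt{\mathcal Q\braket N}$.
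\end{proof}

\textit{Lower bound on the loss.} Take $\Gamma=\sum_j(\sigma_j^-\sigma_{j+1}^-\sigma_{j+2}^--\mathrm{h.c.})$. Every allowed control can be written as
\begin{equation}
\Hc=\sum_j\Big\{z_j\sigma_j^z+\zeta_j\sigma_j^z\sigma_{j+1}^z+\Big[(\alpha_j+\beta_j\sigma_{j-1}^z+\gamma_j\sigma_{j+1}^z)\sigma_j^++\sqrt2\,\mu_j\sigma_j^+\sigma_{j+1}^++\sqrt2\,\nu_j\sigma_j^-\sigma_{j+1}^++\mathrm{h.c.}\Big]\Big\}.
\end{equation}
The squared moduli of all coefficients $z_j,\zeta_j,\alpha_j,\beta_j,\gamma_j,\mu_j,\nu_j$ sum to $2^{-n}\mathrm{Tr}\,\Hc^2\le n\Omega^2$.

We apply Lemma~\ref{lsharp} to $Q=[\Hc,\Gamma]$. Only the lowering part of $\Gamma$ contributes to $Q\ket0$, because $\Hc\ket0$ has at most two flips. The table lists all nonzero amplitudes. Each pattern starts at site $j$, and a $1$ marks a flipped spin. The patterns are distinct for $n\ge7$. The last column follows from the Cauchy-Schwarz inequality, with $\Sigma=\sum_j(|\alpha_j|^2+|\beta_j|^2+|\gamma_j|^2)$.
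\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
A&\chi_A&\text{bound on the contribution to }\mathcal Q\\\hline
1&\sqrt2(\mu_{j-2}+\mu_{j+1})&8\sum_j|\mu_j|^2\\
11&(\alpha+\beta-\gamma)_{j-1}+(\alpha-\beta+\gamma)_{j+2}&6\Sigma\\
101&(\alpha-\beta-\gamma)_{j+1}&\frac32\Sigma\\
1111&-2(\gamma_j^*+\beta_{j+3}^*)&2\Sigma\\
1101&\sqrt2\,\nu_{j+2}^*&\frac23\sum_j|\nu_j|^2\\
1011&\sqrt2\,\nu_j&\frac23\sum_j|\nu_j|^2\\
111&-2(z_j+z_{j+1}+z_{j+2}+\zeta_{j-1}+\zeta_{j+2})&\text{see below}
\end{array}
\end{equation}
The conjugation of branch $b$ sends $z_j\to-z_j$ and $\zeta_j\to\zeta_j$, and preserves the moduli of the other coefficients. The cross terms between $z$ and $\zeta$ thus cancel between the branches. The mean contribution of the last row is
\begin{equation}
\frac43\sum_j\big[(z_j+z_{j+1}+z_{j+2})^2+(\zeta_{j-1}+\zeta_{j+2})^2\big]\le\sum_j\Big(12z_j^2+\frac{16}3\zeta_j^2\Big).
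\end{equation}
Altogether,
\begin{equation}
\frac{\mathcal Q_a+\mathcal Q_b}2\le\sum_j\Big(12z_j^2+\frac{16}3\zeta_j^2+8|\mu_j|^2+\frac43|\nu_j|^2\Big)+\frac{19}2\Sigma\le12\,n\Omega^2 .
\label{form}
\end{equation}

In each branch $\braket{0|[H,\Gamma]|0}=n\Delta$ and $\braket{0|Q|0}=0$. We use Lemma~\ref{lcrude} for $[H,\Gamma]$, Lemma~\ref{lsharp} for $Q$, and the Cauchy-Schwarz inequality over the two branches. For $\mathcal M=[H+\Hc,\Gamma]$ this gives
\begin{equation}
\frac{\braket{\mathcal M}_a+\braket{\mathcal M}_b}n\ge2\Delta-2\sqrt{24}\,\Omega\sqrt m-C\sqrt m-C\Omega m .
\end{equation}
In Eq.~\eqref{window}, take a trapezoid of unit height with ramps of duration $t_f\Omega^{-1/2}$. It has $\overline f=1-\Omega^{-1/2}$ and $\overline{\dot f^2}=2\Omega^{1/2}/t_f^2$. Since $|\braket{\ii\Gamma}|\le Cn\sqrt m$ by Lemma~\ref{lcrude},
\begin{equation}
2\Delta(1-\Omega^{-1/2})\le\big(2\sqrt{24}\,\Omega+C\Omega^{1/4}\big)\sqrt{\overline m}+C\Omega\,\overline m .
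\end{equation}
We may assume $\overline m\le\Delta^2/\Omega^2$, since otherwise there is nothing to prove. It follows that $\overline m\ge\Delta^2/(24\Omega^2)-O(\Omega^{-5/2})$.

\textit{Upper bound on the loss.} With Eq.~\eqref{static}, the total Hamiltonian is $B\sum_j\sigma_j^z+\frac\Delta2Q_3$, where $B=\Omega+O(1)$ and $Q_3=\sum_j\sigma_j^x\sigma_{j+1}^x\sigma_{j+2}^x$. Take its highest and lowest eigenstates as the two branches. They are orthogonal and stationary. After the conjugation of branch $b$, they are ground states of $E_\pm=2BN\mp\frac\Delta2Q_3$.

In the trial state $e^{\theta\Gamma}\ket0$, Taylor's theorem gives
\begin{equation}
\braket N=3n\theta^2+O(n|\theta|^3),\qquad\braket{Q_3}=2n\theta+O(n\theta^2).
\end{equation}
The remainders are uniform in $n$, because nested commutators with $\Gamma$ of fixed order have norm $O(n)$. With $\theta=\pm\Delta/(12B)$, the ground energy per site is at most $-\Delta^2/(24B)+O(B^{-2})$.

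Let $u=\braket N/n$ in the ground state. Lemma~\ref{lsharp} for $Q_3$, which has $\mathcal Q=n/3$, then yields
\begin{equation}
2Bu-\Delta\sqrt{u/3}-Cu\le-\frac{\Delta^2}{24B}+O(B^{-2}).
\end{equation}
This first implies $u=O(B^{-2})$. Completing the square gives $2B[\sqrt u-\Delta/(\sqrt{48}B)]^2=O(B^{-2})$. Hence each branch has $u=\Delta^2/(48\Omega^2)+O(\Omega^{-5/2})$, and their sum matches the lower bound.\hfill$\square$

\textit{Comparison with the Floquet drive.} Absorb the static counterterm of Ref.~\cite{Yang} into $H$. The remaining drive has only the coefficients $c_j^{xy}$ and $c_j^{zx}$. Thus $|\mu_j|^2=|\nu_j|^2=(c_j^{xy})^2/2$ and $\beta_{j+1}=c_j^{zx}$, and all other coefficients vanish. The amplitudes in the table give
\begin{equation}
\mathcal Q_{a,b}\le\sum_j\Big[\frac{14}3(c_j^{xy})^2+\frac72(c_j^{zx})^2\Big]\le\frac{14}3n\Omega^2 .
\end{equation}
Using this in place of Eq.~\eqref{form} shows that the loss of any such drive is at least $3\Delta^2/(28\Omega^2)-O(\Omega^{-5/2})$. To leading order, this is $18/7$ times the optimum.

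\end{document}
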